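\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\bd}{\operatorname{bd}}

\begin{document}

\title{An elementary proof of the uniqueness theorem for densities of
mixed volumes of Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hug and Weil (2017) proved that, under a moment condition, the densities of
the mixed volumes of a stationary Boolean model in $\R^d$ with convex grains
determine the intensity and the mean flag measures of the particles. Their
proof is a recursion based on flag representations of mixed translative
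functionals and on Alesker's solution of McMullen's conjecture.

We give a short proof which needs neither of these results and no recursion.
The densities add up to the mean Euler characteristic of the Boolean model in
a convex window. This mean value is given by the exponential of an
intersection operator, and in a small window the exponential can be removed
by a norm estimate. The moment condition turns out to be superfluous.
\end{abstract}

\section{Introduction}

Let $X$ be a stationary Poisson process on the space $\K^d$ of convex bodies
in $\R^d$, $d\ge 2$, with a locally finite, non-zero intensity measure. The
set covered by its particles,
$$
Z=\bigcup_{M\in X}M,
$$
is a {\it stationary Boolean model with convex grains} (see \cite{SW} or the
survey \cite{HLW}). Its parameters are the {\it intensity}
$\gamma\in(0,\infty)$ and the {\it grain distribution} $\Q$, which lives on
the set $\K^d_0$ of bodies with Steiner point $0$. Since the particles
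overlap, they cannot be counted in an image of $Z$. One therefore tries to
recover $\gamma$ from mean values of geometric functionals of $Z$.

For isotropic $Z$, the densities of the intrinsic volumes suffice, by the
formulas of Miles and Davy \cite[Theorem 9.1.4]{SW}. For the non-isotropic
case, Weil \cite{W01} proposed the densities $\overline V(Z[j],K[d-j])$ of
mixed volumes with a variable test body $K$, and showed that they determine
$\gamma$ if $d=2$ or $d=3$. His formulas for these densities contain the
particle means
$$
\overline V(X[j],K[d-j]):=\gamma\int_{\K^d_0}V(M[j],K[d-j])\,\Q(dM),
$$
but also means of mixed translative functionals of up to $d$ particles.
Goodey and Weil \cite{GW02} observed that one of the latter presents a new
obstacle for $d=4$. The problem was settled in all dimensions by Hug and Weil
\cite[Theorem 1]{HW}. They obtained the following theorem under the
additional hypothesis
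\begin{equation}\label{moment}
\int_{\K^d_0}V_1(M)^{d-2}\,\Q(dM)<\infty .
\end{equation}
The definition of the flag measures $\psi_j(M,\cdot)$ is recalled in
\eqref{flag}.

\begin{theorem}\label{main}
For a stationary Boolean model $Z$ with convex grains in $\R^d$, $d\ge2$, the
densities $\overline V(Z[j],K[d-j])$, where $j=0,\dots,d$ and $K\in\K^d$,
determine the intensity $\gamma$ and the mean flag measures
$$
\int_{\K^d_0}\psi_j(M,\cdot)\,\Q(dM),\qquad j=1,\dots,d-1 .
$$
\end{theorem}

The proof in \cite{HW}, the only previous one known to us, descends through
the degrees $j$. In each step, the mixed functionals are computed from the
mean flag measures already found, using truncated forms of the integral
representations in \cite{HRW,HRW2}. The next mean flag measure then comes
from Alesker's theorem \cite{A1} that mixed volumes span a dense subspace of
the translation invariant continuous valuations. This approximation is the
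reason for \eqref{moment}.

We add the densities over $j$ instead of treating them one at a time. The sum
is the mean Euler characteristic $\E V_0(Z\cap\cdot\,)$, which equals
$V_0-\e^{-T}V_0$ for the operator
$$
Tf(K)=\int_{\K^d} f(K\cap M)\,\Theta(dM),
$$
where $\Theta$ is the intensity measure of $X$. The operators $T,T'$ of two
Boolean models commute. If the volume fractions agree, then $T$ and $T'$ are
also close in norm, provided only small bodies $K$ are admitted. These two
facts lead from $\e^{-T}V_0=\e^{-T'}V_0$ to $TV_0=T'V_0$, and thus to all
particle means $\overline V(X[j],K[d-j])$ at once. The flag measures enter
only at the end, where they are read off from a classical projection formula.
Mixed translative functionals do not occur.

Several ingredients have been used before. The series behind the exponential
is the standard one \cite[Theorem 9.1.2]{SW}, and Lemma \ref{sum} is a known
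relation (compare \cite[Section 9.4]{SW}); we include the short proofs of
both. The operator $T$ is suggested by Alesker's product of valuations
\cite{A2}, in its description by intersections due to Bernig, Fu and Solanes
\cite{BFS} and Fu \cite{Fu}. Formally, $T$ is multiplication by the valuation
$TV_0$, and the link between commutativity and Fubini's theorem is pointed
out in \cite{Fu}. No result on this product is needed here. Evaluating a
known mean value on intersections is also one step in the treatment of $d=4$
in \cite[Section 3]{HW}.

Section 2 lists the textbook facts on which the proof rests. Section 3
contains the argument for the mean Euler characteristic, and Theorem
\ref{main} is deduced in Section 4. Some remarks follow in Section 5.

\section{Background information}

Convex bodies are non-empty, compact and convex, but need not have interior
points. We write $B^d$ and $S^{d-1}$ for the unit ball and the unit sphere,
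$\lambda_d$ for Lebesgue measure, $h(K,\cdot)$ for the support function of
$K$, and $K^*:=-K$. Mixed volumes are non-negative, symmetric and Minkowski
linear in each argument, and
$$
V_d(M+K)=\sum_{j=0}^d\binom dj V(M[j],K[d-j]),\qquad M,K\in\K^d .
$$
The functionals $V(\cdot\,[j],K[d-j])$ and the Euler characteristic $V_0$,
which is $1$ on $\K^d$, extend additively to finite unions of convex bodies,
with value $0$ at $\emptyset$ \cite[Theorem 14.4.2]{SW}. For each such union
$A$,
\begin{equation}\label{trans}
\int_{\R^d}V_0(A\cap(K+x))\,\lambda_d(dx)
=\sum_{j=0}^d\binom dj V(A[j],K^*[d-j]),
\end{equation}
since both sides are additive in $A$ and equal $V_d(A+K^*)$ for convex $A$.

Let $j\in\{1,\dots,d-1\}$, and let $G(d,j+1)$ be the Grassmannian of
$(j+1)$-dimensional linear subspaces, with invariant probability measure
$\nu_{j+1}$. For $U\in G(d,j+1)$, let $\Psi^U_j(M|U,\cdot)$ be one half of
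the surface area measure, taken in $U$, of the orthogonal projection $M|U$.
As in \cite{HW}, the $j$th {\it flag measure} of $M\in\K^d$ is
\begin{equation}\label{flag}
\psi_j(M,\cdot)=\int_{G(d,j+1)}\int_{S^{d-1}\cap U}
\mathbf 1\{(u,U)\in\cdot\}\,\Psi^U_j(M|U,du)\,\nu_{j+1}(dU).
\end{equation}
If $L\subset U$ is a convex body and $C$ is a unit cube in $U^\perp$, then
\begin{align}\label{proj}
\binom d{j+1}V(M[j],L,C[d-j-1])&=V^U((M|U)[j],L)\nonumber\\
&=\frac2{j+1}\int_{S^{d-1}\cap U}h(L,u)\,\Psi^U_j(M|U,du),
\end{align}
where $V^U$ is the mixed volume in $U$ \cite[Theorems 5.3.1 and 5.1.7]{S}.
For $j=d-1$ we have $C=\{0\}$, and the first equality is trivial. Differences
of support functions are uniformly dense in the continuous functions on the
sphere \cite[Section 1.7]{S}. Hence a finite Borel measure on $S^{d-1}\cap U$
is determined by the integrals of the functions $h(L,\cdot)$, $L\subset U$.

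The intensity measure of $X$ is
\begin{equation}\label{Theta}
\Theta=\gamma\int_{\K^d_0}\int_{\R^d}\mathbf 1\{M+x\in\cdot\}\,
\lambda_d(dx)\,\Q(dM).
\end{equation}
Its local finiteness, which is our only integrability assumption, says that
the mean number of particles hitting $K$,
$$
H(K):=\int_{\K^d}V_0(K\cap M)\,\Theta(dM),
$$
is finite for all $K\in\K^d$. The functional $H$ is increasing and
translation invariant. By \eqref{trans} and \eqref{Theta},
\begin{equation}\label{poly}
H(tK^*)=\sum_{j=0}^d\binom dj t^{d-j}\,\overline V(X[j],K[d-j]),\qquad t>0 .
\end{equation}

Let $X^k_{\neq}$ be the set of $k$-tuples of distinct particles. The
inclusion-exclusion formula gives
$$
V_0(Z\cap K)=\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k!}
\sum_{(M_1,\dots,M_k)\in X^k_{\neq}}V_0(K\cap M_1\cap\dots\cap M_k).
$$
The $k$th factorial moment measure of the Poisson process $X$ is $\Theta^k$
\cite[Corollary 3.2.4]{SW}, so the inner sum has expectation at most
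$H(K)^k$. It follows that
\begin{equation}\label{bound}
\E|V_0(Z\cap K)|\le \e^{H(K)}
\end{equation}
and
\begin{equation}\label{series}
\E V_0(Z\cap K)=\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k!}
\int V_0(K\cap M_1\cap\dots\cap M_k)\,\Theta^k(d(M_1,\dots,M_k)).
\end{equation}
Finally, the densities in Theorem \ref{main} are the limits
$$
\overline V(Z[j],K[d-j])
=\lim_{r\to\infty}\frac{\E V((Z\cap rB^d)[j],K[d-j])}{V_d(rB^d)},
$$
which exist by \cite[Theorem 9.2.1]{SW}.

\section{The mean Euler characteristic}

We first combine the given densities into a single function of the test body.

\begin{lemma}\label{sum}
For all $K\in\K^d$,
$$
\E V_0(Z\cap K)=\sum_{j=0}^d\binom dj\overline V(Z[j],K^*[d-j]).
$$
\end{lemma}

\begin{proof}
Let $K\subset\rho B^d$ and $r>\rho$. We apply \eqref{trans} to
$A=Z\cap rB^d$ and take expectations; Fubini's theorem applies by
\eqref{bound}. The integrand on the left becomes
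$\E V_0(Z\cap rB^d\cap(K+x))$. For $\|x\|\le r-\rho$ it equals
$\E V_0(Z\cap K)$, by stationarity, and for $\|x\|>r+\rho$ it vanishes. On
the remaining shell, of volume $O(r^{d-1})$, its absolute value is at most
$\e^{H(K)}$. Now divide by $V_d(rB^d)$ and let $r\to\infty$.
\end{proof}

The main step is the passage from this function to $H$. Quantities belonging
to a second Boolean model $Z'$ are marked with a prime.

\begin{prop}\label{key}
Let $Z,Z'$ be stationary Boolean models with convex grains such that
$\E V_0(Z\cap K)=\E V_0(Z'\cap K)$ for all $K\in\K^d$. Then there is an
$\varepsilon>0$ such that $H(K)=H'(K)$ for all convex bodies
$K\subset\varepsilon B^d$.
\end{prop}

\begin{proof}
For $\varepsilon>0$, let $\mathcal B_\varepsilon$ be the Banach space of
bounded Borel functions $f$ on $\{K\in\K^d:K\subset\varepsilon B^d\}$, with
the supremum norm and the convention $f(\emptyset)=0$. We regard $V_0$, $H$
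and $H'$ as elements of this space. Since $(K,M)\mapsto K\cap M$ is
measurable \cite[Section 12.2]{SW},
$$
Tf(K):=\int_{\K^d}f(K\cap M)\,\Theta(dM)
$$
defines a linear operator on $\mathcal B_\varepsilon$ with
$\|T\|\le H(\varepsilon B^d)$ and $TV_0=H$. Define $T'$ in the same way from
$\Theta'$. By Fubini's theorem,
$$
TT'f(K)=\iint f(K\cap M\cap M')\,\Theta'(dM')\,\Theta(dM)=T'Tf(K).
$$
The integral in \eqref{series} is $T^kV_0(K)$, hence
$\E V_0(Z\cap\cdot\,)=V_0-\e^{-T}V_0$. The hypothesis therefore gives
$\e^{-T'}V_0=\e^{-T}V_0$. We apply $\e^{T}$ and use $TT'=T'T$ to obtain
\begin{equation}\label{fixed}
\e^{D}V_0=V_0,\qquad\text{where } D:=T-T'.
\end{equation}

Next we show that $\|D\|\to0$ as $\varepsilon\to0$. Since
$\E V_0(Z\cap\{0\})=1-\e^{-H(\{0\})}$, the numbers $H(\{0\})$ and $H'(\{0\})$
have a common value $v$. For $f\in\mathcal B_\varepsilon$ and
$K\subset\varepsilon B^d$,
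$$
Tf(K)-vf(K)=\int_{\K^d}\bigl(f(K\cap M)-\mathbf 1\{0\in M\}f(K)\bigr)\,
\Theta(dM).
$$
The integrand vanishes if $M$ contains $\varepsilon B^d$ or is disjoint from
it. Let $\mathcal A_\varepsilon$ be the set of all other $M\in\K^d$. Then
$\|T-vI\|\le2\Theta(\mathcal A_\varepsilon)$, where $I$ is the identity, and
likewise for $T'$. Thus
$$
\|D\|\le2\Theta(\mathcal A_\varepsilon)+2\Theta'(\mathcal A_\varepsilon)
<\infty .
$$
As $\varepsilon\searrow0$, the sets $\mathcal A_\varepsilon$ decrease to
$\{M\in\K^d:0\in\bd M\}$. By \eqref{Theta}, this is a null set for $\Theta$
and $\Theta'$, because the boundary of a convex body has Lebesgue measure
zero. So we can fix $\varepsilon>0$ with $\|D\|\le1$.

By \eqref{fixed}, the function $g:=DV_0=H-H'$ now satisfies
$$
\|g\|=\Bigl\|\sum_{k=2}^\infty\frac{D^{k-1}g}{k!}\Bigr\|\le(\e-2)\|g\| .
$$
Since $\e-2<1$, we conclude that $g=0$ in $\mathcal B_\varepsilon$.
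\end{proof}

\section{Proof of the theorem}

Suppose that $Z$ and $Z'$ have the same densities of mixed volumes, and let
$K\in\K^d$. Lemma \ref{sum} and Proposition \ref{key} show that
$H(tK^*)=H'(tK^*)$ for all sufficiently small $t>0$. Comparing coefficients
in \eqref{poly}, we get
\begin{equation}\label{means}
\overline V(X[j],K[d-j])=\overline V(X'[j],K[d-j]),
\qquad j=0,\dots,d,\quad K\in\K^d .
\end{equation}
For $j=0$ this reads $\gamma V_d(K)=\gamma'V_d(K)$, hence $\gamma=\gamma'$.

For the flag measures, fix $j\in\{1,\dots,d-1\}$ and $U\in G(d,j+1)$, and put
$$
\mu_U:=\int_{\K^d_0}\Psi^U_j(M|U,\cdot)\,\Q(dM).
$$
With $L$ and $C$ as in \eqref{proj}, we choose $K=L+tC$, $t>0$, in
\eqref{means}. The left side becomes the polynomial
$$
\gamma\sum_{i=0}^{d-j}\binom{d-j}{i}t^i
\int_{\K^d_0}V(M[j],L[d-j-i],C[i])\,\Q(dM),
$$
whose coefficients are finite, since all terms are non-negative and their sum
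is finite. We compare the coefficients of $t^{d-j-1}$ on both sides. By
\eqref{proj} and $\gamma=\gamma'$,
$$
\int h(L,u)\,\mu_U(du)=\int h(L,u)\,\mu'_U(du)
$$
for all convex bodies $L\subset U$. Here the case $L=B^d\cap U$, taken first,
shows that both measures are finite. Hence $\mu_U=\mu'_U$ for every $U$. By
\eqref{flag} and Fubini's theorem,
$$
\int_{\K^d_0}\psi_j(M,\cdot)\,\Q(dM)
=\int_{G(d,j+1)}\int_{S^{d-1}\cap U}\mathbf 1\{(u,U)\in\cdot\}\,
\mu_U(du)\,\nu_{j+1}(dU),
$$
so the mean flag measures of the two models coincide. This proves Theorem
\ref{main}.\qed

\section{Remarks}

We close with some comments on the scope of the argument.

\medskip\noindent
{\bf 1.} For $d\ge4$, condition \eqref{moment} does not follow from local
finiteness. Let the typical grain be a box with edge lengths $\xi,1,\dots,1$,
where $\E\xi<\infty$ and $\E\xi^2=\infty$. Its parallel volumes are affine
functions of $\xi$, so $\Theta$ is locally finite, but \eqref{moment} fails.
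Theorem \ref{main} covers such models.

\medskip\noindent
{\bf 2.} The implication leading to \eqref{means} can be reversed. If $H=H'$,
then $DV_0=0$, and hence $\e^{-T'}V_0=\e^{-T}\e^{D}V_0=\e^{-T}V_0$ for every
$\varepsilon>0$. Lemma \ref{sum}, applied to $tK^*$ for $t>0$, then shows
that $Z$ and $Z'$ have the same densities. The densities of the mixed volumes
thus carry exactly the same information as the void probabilities
$\PP(Z\cap K=\emptyset)=\e^{-H(K)}$ of convex bodies $K$.

\medskip\noindent
{\bf 3.} Hug and Weil note in \cite[Section 5]{HW} that, under
\eqref{moment}, the $\Q$-mean of every translation invariant continuous
valuation is determined as well. This supplement to their theorem follows
from \eqref{means} by their approximation argument, and for it Alesker's
theorem \cite{A1} is still used.

\medskip\noindent
{\bf 4.} In Proposition \ref{key}, stationarity served only to show that
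$\{M:0\in\bd M\}$ is a null set. The proposition therefore holds for any two
locally finite, atomless intensity measures with this property. This does not
answer the question left open in \cite[Section 6]{HW} for non-stationary
models, where the data are the local densities at a single point.

\end{document}
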